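\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Orthomartingale representations of stationary random fields and quenched invariance principles}

\bigskip

Abstract
\end{center}

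Limit theorems proved by orthomartingale approximation presuppose a commuting filtration. We show that every ergodic $\Z^d$ action has a generating commuting filtration whose remote past, in each direction, is the Pinsker sigma field. This is a multiparameter form of the theorem of Rokhlin and Sinai. When the entropy is positive and finite, the action is generated by a finite-valued field of orthomartingale differences whose natural filtration is commuting. Every finite block of this field is exactly independent of the sufficiently remote past, given the Pinsker sigma field. Consequently each of its local functions, once centered, is a finite sum of orthomartingale differences and satisfies the quenched invariance principle. In particular, every finite-valued stationary field with completely positive entropy is isomorphic to one in which this principle holds for all local functions.

\section{Introduction and the orthomartingale representation}

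Much of the limit theory of stationary sequences rests on the idea of Gordin (1969) of replacing partial sums by a martingale. One reason for the reach of this method is that a suitable filtration is always present. Rokhlin and Sinai (1961) proved that every measure preserving transformation has a generating filtration whose remote past is as small as entropy allows. Every square integrable function is then the sum of a deterministic part and a series of martingale differences.

For random fields the corresponding objects are orthomartingales. Their central limit theorem (CLT) is due to Wang and Woodroofe (2013) and Voln\'{y} (2015), and its functional form to Cuny et al. (2015). Peligrad and Voln\'{y} (2020) obtained the quenched versions, in which the field is started from a fixed past. These results were carried to larger classes of fields by orthomartingale approximation; see Gordin (2009), Voln\'{y} and Wang (2014), Zhang et al. (2020) and Cuny et al. (2025). Non-Gaussian limits are studied in Giraudo et al. (2024) and Voln\'{y} (2026).

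All these papers assume that the filtration is commuting, a property which the natural filtration of a stationary field need not have. Their examples come from special constructions: independent variables, independent columns, actions of product type, and commuting endomorphisms of compact groups. For a general action, the available substitute for the Rokhlin--Sinai filtration is that of Conze (1972) and Kami\'{n}ski (1981). It is ordered lexicographically, and the theory of orthomartingales does not apply to it; see the recent discussion in Bj\"{o}rklund (2026). One is thus led to ask which stationary fields can be reached by orthomartingales at all. We shall see that, up to isomorphism, all ergodic fields of finite positive entropy can.

Let $d\geq1$ and let $(T^u)_{u\in\Z^d}$ be a measure preserving action on a standard probability space $(\Omega,\cK,P)$. Sigma fields are taken complete. For a random variable $f$ we write $f_u=f\circ T^u$. Inequalities between vectors are coordinatewise, $|u|=\max_i|u_i|$, $\one=(1,\dots,1)$, and $e_1,\dots,e_d$ is the usual basis. A \emph{factor} is an invariant sigma field $\cX\subset\cK$, and $h(\cX)$ is its entropy. The Pinsker sigma field $\Pi$ is the largest factor of zero entropy. The action has \emph{completely positive entropy} if $\Pi$ is trivial.

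A \emph{lower set} is a nonempty $\Lambda\subset\Z^d$ such that $v\leq u\in\Lambda$ implies $v\in\Lambda$. The main examples are
\[
Q_u=\{v:v\leq u\}\qquad\text{and}\qquad H_N=\{v:\min_iv_i\leq-N\}.
\]
When sigma fields are indexed by lower sets we abbreviate $\cF_{Q_u}$ to $\cF_u$. A filtration $\cF_u=T^{-u}\cF_0$ is \emph{commuting} if
\begin{equation}
E(E(f|\cF_u)|\cF_v)=E(f|\cF_{u\wedge v})\label{com}
\end{equation}
for all integrable $f$. An $\cF_0$-measurable integrable $m$ is an \emph{orthomartingale difference} if $E(m|\cF_{-e_i})=0$ for every $i$.

Our starting point is the classical one-dimensional result.

\bigskip

\textbf{Theorem A} (Rokhlin and Sinai, 1961). \textit{If $d=1$, there is a filtration $\cF_n=T^{-n}\cF_0$ with $\bigvee_n\cF_n=\cK$ and $\bigcap_n\cF_n=\Pi$.}

\bigskip

The main result of this paper is the following.

\begin{theorem}\label{main}
Assume that the action is ergodic and $0<h(\cK)<\infty$. There is a random variable $\xi$, taking finitely many integer values, such that the sigma fields $\cF_\Lambda=\sigma(\xi_u:u\in\Lambda)$ have the following properties.

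(i) $\cF_{\Z^d}=\cK$, and for all lower sets $\Lambda,\Lambda'$ and all integrable $f$,
\[
E(E(f|\cF_\Lambda)|\cF_{\Lambda'})=E(f|\cF_{\Lambda\cap\Lambda'}).
\]
In particular, the natural filtration $(\cF_u)$ is commuting.

(ii) $\xi_u=(1+KY_u)W_u$, where $K$ is a positive integer, $Y_u\in\{0,1\}$ is $\cF_{u-\one}$-measurable, $(W_u)$ is i.i.d. and symmetric, and $W_u$ is independent of $\cF_\Lambda$ whenever $u\notin\Lambda$. In particular, $\xi$ is an orthomartingale difference.

(iii) $\Pi\subset\cF_\Lambda$ for every lower set $\Lambda$. For every $\ell$ there is an integer $N(\ell)$ such that, for every function $f$ of $(\xi_u)_{|u|\leq\ell}$,
\begin{equation}
E(f|\cF_{H_{N(\ell)}})=E(f|\Pi).\label{exact}
\end{equation}
\end{theorem}

Parts (i) and (iii) give the multiparameter form of Theorem A, which holds for any entropy (Corollary \ref{RS}). Relation (\ref{exact}) goes further, because the remote past is reached at a finite distance. If the entropy is completely positive, it says that every finite block of the field is exactly independent of a union of $d$ half-spaces. To our knowledge this is new even for $d=1$.

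Call $f$ \emph{local} if it is a function of finitely many $\xi_u$. Let $P^\omega$ be a regular version of $P(\cdot|\cF_0)(\omega)$, let $\mathbb{B}$ be the standard Brownian sheet on $[0,1]^d$, and let $\Rightarrow$ denote convergence in distribution.

\begin{theorem}\label{QIP}
In the setting of Theorem \ref{main}, let $f$ be local and $X=f-E(f|\Pi)$. The series $\sigma^2=\sum_wE(XX_w)$ has finitely many nonzero terms. For almost all $\omega$, under $P^\omega$,
\[
\frac{1}{(n_1\cdots n_d)^{1/2}}\sum_{u:\ 0\leq u_i<[n_it_i]}X_u\ \Rightarrow\ \sigma\mathbb{B}(t)\quad\text{in }D([0,1]^d),\text{ as }\min_in_i\rightarrow\infty.
\]
\end{theorem}

No single transformation $T^{e_i}$ is assumed to be ergodic. Burton and Denker (1987) found one function satisfying the CLT in every aperiodic system; Theorem \ref{QIP} treats a whole generating algebra. We stress that both theorems concern a recoding of the field. They do not assert that the natural filtration of a given field commutes, and we obtain no bound on $N(\ell)$.

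The deep result on which we rely is the weak Pinsker theorem of Austin (2018): the action is the product of a Bernoulli action and a factor of small entropy. This gives a generating commuting filtration at once, but its remote past is the whole second factor, which in general is larger than $\Pi$. We iterate the splitting and shift each new Bernoulli factor, so that the information it carries is available far in the past. A second construction then turns the resulting filtration into the natural filtration of a field satisfying (\ref{exact}). The iterated splittings are the weak Pinsker filtrations studied by Benzoni (2025). A direct Bernoulli factor was used earlier by Petersen and Thouvenot (2004) to build generators with small tail fields generated by symbol counts.

Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{QIP} in Section \ref{functional}. Section \ref{cob} contains the martingale-coboundary decomposition and the extension to arbitrary entropy. Section \ref{examples} gives examples, and the known results that we use are stated in Section \ref{aux}.

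\section{Proof of Theorem \ref{main}\label{proofmain}}

We write $I(A)$ for the indicator of $A$, $\dist(A,\cG)=\inf_{A'\in\cG}P(A\triangle A')$, and $B_L=[0,L)^d$. Cubes are understood as subsets of $\Z^d$. The first half of the proof is the construction of the filtration.

\begin{proposition}\label{filt}
Under the assumptions of Theorem \ref{main} there are a nondegenerate i.i.d. field $(W_u)$, symmetric and with finitely many integer values, and sigma fields $\cG_\Lambda$, increasing in the lower set $\Lambda$, such that $\cG_{\Lambda+u}=T^{-u}\cG_\Lambda$, $\cG_{\Z^d}=\cK$, and the following hold.

(G1) $\sigma(W_u:u\notin\Lambda)$ is independent of $\cG_\Lambda$. If $\Lambda\subset\Lambda'$, then
\[
\cG_{\Lambda'}=\cG_\Lambda\vee\sigma(W_u:u\in\Lambda'\setminus\Lambda).
\]

(G2) $\bigcap_M\cG_{-M\one}=\Pi$.

(G3) There are integers $r_n\rightarrow\infty$ and $L_n>r_n^3$, and $\cG_{-L_n\one}$-measurable variables $\theta_n$ taking $\exp(o(L_n^d))$ values, with the following property. Let $\gamma$ be finite-valued and $\cG_w$-measurable. Then there are functions $\psi_{n,u}$ of $\theta_n$ and of the $W_v$ with $|v-u|\leq r_n$, $v\leq u+w$, such that
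\[
\max_{u\in B_{L_n}}P(\gamma_u\neq\psi_{n,u})\rightarrow0.
\]
\end{proposition}

Infinitely many Bernoulli factors will have to fit into one finite alphabet. For this we convert each of them into random signs placed on a sparse set. The existence of such signs is an instance of the relative isomorphism theory of Thouvenot (1975); we give a direct argument.

\begin{lemma}\label{signs}
Let $(a_u)$ be a nondegenerate i.i.d. field generating a factor $\cA$, and let $\Gamma\in\cA$ have positive rational probability. Let $(\beta_u)$ be a finite-valued i.i.d. field, independent of $\cA$, of entropy $P(\Gamma)\log2$. Fix a finite set $F\subset\Z^d$, an integer $L$ and $\delta>0$. There is a variable $b$, equal to $\pm1$ on $\Gamma$ and to $0$ elsewhere, such that:

(a) the fields $(a_u,b_u)$ and $(a_u,\beta_u)$ generate the same factor, and given $\cA$ the nonzero $b_u$ are independent fair signs;

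(b) with probability at least $1-\delta$, $(\beta_u)_{u\in F}$ equals a function of $(a_v,b_v)_{v\leq-L\one}$.
\end{lemma}

\textbf{Proof of Lemma \ref{signs}}.

\medskip

Write $P(\Gamma)=l/m$ and fix $\Gamma'\in\cA$ of probability $1/m$. Call a site $x$ marked if $T^x\omega\in\Gamma'$. Divide $\Omega$ into $m$ events of $\cA$ of probability $1/m$, and divide $\Gamma$ into $l$ such events. Theorem \ref{classical}(a) gives $\cA$-measurable maps $\tau_1,\dots,\tau_m,\tau'_1,\dots,\tau'_l:\Gamma'\rightarrow\Z^d$ with the following property. As $x$ runs through the marked sites, the sites $x+\tau_j(T^x\omega)$ list $\Z^d$ without repetition, and the sites $x+\tau'_j(T^x\omega)$ list $\{u:T^u\omega\in\Gamma\}$ without repetition.

Attach to each marked $x$ the vector of the $m$ values of $\beta$ at the sites $x+\tau_j(T^x\omega)$. Given $\cA$, these vectors are i.i.d. with entropy $l\log2$, and they determine $(\beta_u)$. Since $T^{e_1}$ is ergodic on $\cA$, the marked sites on each line parallel to $e_1$ form a doubly infinite sequence. Along each such sequence apply an Ornstein isomorphism onto the i.i.d. sequence uniform on $\{-1,1\}^l$. Place the $l$ signs obtained at $x$ at the sites $x+\tau'_j(T^x\omega)$. The isomorphism commutes with the shift, so no origin has to be chosen, and we get a stationary field satisfying (a).

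By (a), there is $r$ such that $(\beta_u)_{u\in F}$ equals a function of $(a_v,b_v)_{|v|\leq r}$ with probability at least $1-\delta$. Put $t=(L+r)\one$ and repeat the construction with $(\beta_{u+t})$ in place of $(\beta_u)$. The joint law with $(a_u)$ is unchanged. Hence (a) still holds, and $(\beta_{u+t})_{u\in F}$ is approximated in the same way by the new $(a_v,b_v)_{|v|\leq r}$. Translation by $-t$ gives (b). $\square$

\bigskip

\textbf{Proof of Proposition \ref{filt}}.

\medskip

For a small rational $p>0$ and a large $K$, there is a law on $\{0,\dots,K\}$ with mass $1-p$ at $0$ and entropy $h(\cK)-p\log2$. By Theorem \ref{WP}, $\cK=\cA\vee\cX_0$, where $\cA$ is generated by an i.i.d. field $(a_u)$ with this law, $\cX_0$ is independent of $\cA$, and $h(\cX_0)=p\log2$. The events
\[
\Gamma_n=\{a_0\neq0,\ a_{-je_1}=0\text{ for }0<j<n,\ a_{-ne_1}\neq0\},\qquad n\geq1,
\]
partition $\{a_0\neq0\}$, and $P(\Gamma_n)=p^2(1-p)^{n-1}$. Applying Theorem \ref{WP} repeatedly, we obtain factors $\cX_n$ and finite-valued i.i.d. fields $\beta^n$ of entropy $P(\Gamma_n)\log2$, with $\beta^n$ independent of $\cX_n$ and
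\[
\cX_{n-1}=\sigma(\beta^n_u:u\in\Z^d)\vee\cX_n,\qquad h(\cX_n)=p(1-p)^n\log2.
\]
Each $\cX_n$ contains $\Pi$, and $\bigcap_n\cX_n$ has zero entropy. Thus $\bigcap_n\cX_n=\Pi$.

Fix a sequence of events $A_1,A_2,\dots$ dense in $\cK$. We choose inductively signs $b^n$, given by Lemma \ref{signs} for $\Gamma_n$ and $\beta^n$, integers $r_n$ and $L_n$, and finite-valued $\cX_n$-measurable variables $\theta_n^*$. Put $U^n=(a,b^1,\dots,b^n)$. The field $(U^n_u)$ is independent of $\cX_n$, and together they generate $\cK$.

At step $n\geq2$, the variable $\theta^*_{n-1}$ equals, outside an event of probability $2^{-n}$, a function of finitely many $\beta^n_u$ and of a finite-valued $\cX_n$-measurable $\gamma$. Choose $b^n$ so that these $\beta^n_u$ are, outside an event of probability $2^{-n}$, functions of $(a_v,b^n_v)_{v\leq-L_{n-1}\one}$. (At step $1$ take any $b^1$, a constant $\gamma$, and $L_0=1$.) Refine $\gamma$ within $\cX_n$ and take $r_n>n$, so that $A_1,\dots,A_n$ are within $2^{-n}$ of events determined by $\gamma$ and $(U^n_v)_{|v|\leq r_n-n}$. By Theorem \ref{classical}(b) there are $L_n>\max(L_{n-1},r_n^3)$ and an $\cX_n$-measurable $\theta_n^*$, with at most $\exp(2h(\cX_n)L_n^d)$ values, which determines $(\gamma_u)_{u\in B_{L_n}}$ outside an event of probability $2^{-n}$. Therefore
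\begin{equation}
\dist\big(T^{-u}A_j,\ \sigma(\theta_n^*,\,U^n_v:|v-u|\leq r_n-n)\big)\leq2^{1-n},\quad j\leq n,\ u\in B_{L_n},\label{appr}
\end{equation}
and, for a suitable function $\varphi_{n-1}$ with values in the range of $\theta^*_{n-1}$,
\begin{equation}
P\big(\theta^*_{n-1}\neq\varphi_{n-1}((U^n_v)_{v\leq-L_{n-1}\one},\theta_n^*)\big)\leq3\cdot2^{-n}.\label{chain}
\end{equation}

Define $W=a\sum_nb^n$. Given $\cA$, the signs of the nonzero $W_u$ are independent and fair, so $(W_u)$ is i.i.d. and symmetric. Note that $U^n_v$ is a function of $W_{v-je_1}$, $0\leq j\leq n$. For a lower set $\Lambda$ put
\[
\cK^n_\Lambda=\sigma(U^n_v:v\in\Lambda)\vee\cX_n,\qquad\cG_\Lambda=\{A\in\cK:\dist(A,\cK^n_\Lambda)\rightarrow0\}.
\]
The class $\cG_\Lambda$ is an algebra closed under limits in probability, hence a sigma field. It is increasing in $\Lambda$, it satisfies $\cG_{\Lambda+u}=T^{-u}\cG_\Lambda$, and it contains $\Pi$ and $\sigma(W_v:v\in\Lambda)$. Also $\cG_{\Z^d}=\cK$.

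For $m>n$, compose the functions $\varphi_n,\dots,\varphi_{m-1}$ of (\ref{chain}) and evaluate the result at $\theta_m^*$. This gives a $\cK^m_{Q_{-L_n\one}}$-measurable variable $\theta_{n,m}$, and $P(\theta_{n,m}\neq\theta_{n,m+1})\leq3\cdot2^{-m-1}$. Hence $\theta_{n,m}$ converges a.s. to a $\cG_{-L_n\one}$-measurable variable $\theta_n$, with values in the range of $\theta_n^*$, and $P(\theta_n\neq\theta_n^*)\leq3\cdot2^{-n}$. By (\ref{appr}), for every $A\in\cK$,
\begin{equation}
\max_{u\in B_{L_n}}\dist\big(T^{-u}A,\ \sigma(\theta_n,\,W_v:|v-u|\leq r_n)\big)\rightarrow0.\label{key}
\end{equation}

We verify (G1). Let $g$ be a function of finitely many $W_v$ with $v\notin\Lambda$. Let $g^n$ be obtained from $g$ by replacing $W$ with $a\sum_{k\leq n}b^k$, so that $\|g^n-g\|_1\rightarrow0$. Since $\cX_n$ is independent of the field $U^n$, and $g$ is independent of $(U^n_v)_{v\in\Lambda}$,
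\[
\|E(g^n|\cK^n_\Lambda)-Eg\|_1=\|E(g^n-g\,|\,U^n_v,\,v\in\Lambda)\|_1\rightarrow0.
\]
Approximating $A\in\cG_\Lambda$ by events of $\cK^n_\Lambda$, we get $E(gI(A))=P(A)Eg$. This is the independence.

Next, $Q_{-L_n\one}\subset\Lambda$ for large $n$, so (\ref{key}) with $u=0$ gives $\cK=\cG_\Lambda\vee\sigma(W_v:v\notin\Lambda)$. Let $\mathcal{H}=\cG_\Lambda\vee\sigma(W_v:v\in\Lambda'\setminus\Lambda)$, which is contained in $\cG_{\Lambda'}$. By the independence, a function in $L_2(\cG_{\Lambda'})\ominus L_2(\mathcal{H})$ is orthogonal to every product $g_1g_2$ of a bounded $\mathcal{H}$-measurable $g_1$ and a bounded function $g_2$ of $(W_v)_{v\notin\Lambda'}$. These products span a dense subspace of $L_2$, so the function vanishes. Thus $\mathcal{H}=\cG_{\Lambda'}$.

For (G2), let $A\in\bigcap_M\cG_{-M\one}$. By (\ref{key}), $I(A)$ is close in $L_1$ to a $[0,1]$-valued function of $\theta_n$ and $(W_v)_{|v|\leq r_n}$. Conditioning on $\cG_{-L_n\one}$ leaves $I(A)$ unchanged and integrates out these $W_v$. So $I(A)$ is close to a $[0,1]$-valued function of $\theta_n$, and hence to one of $\theta_n^*$. It follows that $\dist(A,\cX_n)\rightarrow0$, that is, $A\in\Pi$.

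For (G3), apply (\ref{key}) to each event $\{\gamma=c\}$ and condition on $\cG_{u+w}$, which contains $\sigma(\theta_n)$ for large $n$. This integrates out the $W_v$ with $v\notin Q_{u+w}$ and does not increase the $L_1$ error. Let $\psi_{n,u}$ be a value $c$ with the largest approximant. $\square$

\bigskip

Property (G1) already implies that the conditional expectations commute. It remains to find a finite-valued generator of this filtration which satisfies (\ref{exact}). Let $\cW\subset[-K,K]$ be the support of $W$, and write $W_V=(W_v)_{v\in V}$.

The next lemma turns approximate independence from the past into exact independence. It shows that a variable can nearly be written as a function of a finite block of $W$, after the past has rearranged the values of this block without changing its law.

\begin{lemma}\label{perm}
Let $\theta$ be $\cG_{-L\one}$-measurable with values in a finite set $\Theta$, and let $s_0,s_1$ be two new symbols. Let $D$ be an event of positive probability determined by finitely many $W_v$, $v\leq-L\one$, and let $\delta>0$. There are $M'>L$ and a finite set $V\subset Q_{-L\one}\setminus Q_{-M'\one}$, such that $D$ is determined by $W_V$ and the following holds. Regard $D$ as a subset of $\cW^V$, and let $C'$ be the group of permutations of $\cW^V$ which preserve $D$ and the law of $W_V$. There are

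(a) two distinct, equally likely configurations $w_0,w_1\in D$,

(b) a $\Pi$-measurable random map $\pi':D\rightarrow\Theta\cup\{s_0,s_1\}$ with $\pi'(w_j)=s_j$ always,

(c) a $\cG_{-M'\one}$-measurable random element $\eta'$ of $C'$,

\noindent such that $P(D\cap\{\pi'(\eta'(W_V))\neq\theta\})\leq\delta$.
\end{lemma}

\textbf{Proof of Lemma \ref{perm}}.

\medskip

After a translation we may assume $L=0$. For large $m$ put $M'=L_m$, $V_0=[-r_m,0]^d$ and $V=(-L_m,0]^d$. Then $D$ is determined by $W_{V_0}$. Let $\bar\theta=\theta$ on $D$ and $\bar\theta=\emptyset$ elsewhere, and let $\lambda_\Pi$ be the conditional law of $\bar\theta$ given $\Pi$. Call a \emph{table} any map $\tau:\cW^{V_0}\rightarrow\Theta\cup\{\emptyset\}$ which equals $\emptyset$ exactly outside $D$. For a fixed table $\tau$, let $\lambda(\tau)$ be the law of $\tau(W_{V_0})$. We write $\|\cdot\|$ for the total variation distance.

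By (G3) there is a $\cG_{-M'\one}$-measurable random table $\tau$ with $P(\tau(W_{V_0})\neq\bar\theta)\rightarrow0$ as $m\rightarrow\infty$. By (G1), $\lambda(\tau)$ is the conditional law of $\tau(W_{V_0})$ given $\cG_{-M'\one}$. So (G2) and the reverse martingale theorem give $E\|\lambda(\tau)-\lambda_\Pi\|\rightarrow0$. Let $\pi'$ be a $\Pi$-measurable table minimizing $\|\lambda(\pi')-\lambda_\Pi\|$. Then
\begin{equation}
E\|\lambda(\tau)-\lambda(\pi')\|\rightarrow0.\label{tv}
\end{equation}

Regard tables as functions on $\cW^V$. Split $\cW^V$ into classes $\cT$ of configurations with the same symbol counts; within a class all configurations are equally likely. Let $\rho(\cT)$ be the total variation distance between the law of $W_{V_0}$ and its conditional law given $W_V\in\cT$. The latter is the law of a sample drawn without replacement. If $\mu$ is the law of $W$ and $\hat\mu$ the empirical law of the class, then
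\[
\rho(\cT)\leq|V_0|^2/|V|+|V_0|\,\|\hat\mu-\mu\|.
\]
Since $E\|\hat\mu-\mu\|=O(|V|^{-1/2})$ and $L_m>r_m^3$, the mean of $\rho$ tends to $0$.

Let $\eta'$ be the identity outside $D$. On each $\cT\cap D$ let it be a permutation minimizing the number of $w$ with $\pi'(\eta'(w))\neq\tau(w)$. We choose $\eta'\in C'$ as a function of $(\tau,\pi')$. The proportion of such $w$ in $\cT$ equals the total variation distance between the laws of $\tau$ and of $\pi'$ under the uniform measure on $\cT$. It is therefore at most $\|\lambda(\tau)-\lambda(\pi')\|+2\rho(\cT)$. As $W_V$ is independent of $(\tau,\pi')$, relation (\ref{tv}) yields $P(\pi'(\eta'(W_V))\neq\bar\theta)\rightarrow0$.

Finally, take $w_0\in D$ with different symbols at two sites of $V\setminus V_0$, and exchange these symbols to get $w_1$. Redefine $\pi'(w_j)=s_j$. Since $\eta'(W_V)$ has the law of $W_V$, this adds at most $2\max_wP(W_V=w)$ to the error, and this quantity tends to $0$. $\square$

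\bigskip

The generator will be a limit of successive modifications. Each modification must keep the exact relations already obtained, so we work with whole families of candidates.

\begin{definition}
A \emph{code} consists of a finite set $C$ with two distinguished elements $c_0\neq c_1$, integers $M\geq1$ and $r\geq0$, a finite-valued $\Pi$-measurable variable $\pi$, and a function $\Phi$. A \emph{control} is any $C$-valued $\cG_{-M\one}$-measurable variable $\eta$, and its \emph{output} is
\[
\xi^\eta=\Phi\big(\pi,(W_v,\eta_v)_{|v|\leq r}\big).
\]
We require two properties.

(C1) Every output equals $(1+KY)W$ for some $\cG_{-\one}$-measurable $Y\in\{0,1\}$.

(C2) There are an event $R$ of positive probability, determined by $(W_v)_{|v|\leq r}$, and a function $\Psi$, such that for every control $\eta$,
\[
\eta=\Psi\big((\xi^\eta_v)_{|v|\leq r}\big)\quad\text{a.s. on }R\cap\{\eta\in\{c_0,c_1\}\}.
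\]
\end{definition}

By (C1), $W$ is a function of any output. The simplest code has $C=\{0,1\}$, $M=1$, $r=0$, $\xi^\eta=(1+K\eta)W$ and $R=\{W\neq0\}$.

\begin{proposition}\label{refine}
Suppose that we are given a code, a control $\eta$, an integer $\ell\geq1$, an event $A\in\cG_0$ and $\varepsilon>0$. There are a new code and an integer $N$ such that:

(a) every output of the new code is an output of the old code;

(b) every output $\xi$ of the new code satisfies $E(f|\cG_{H_N})=E(f|\Pi)$ for all functions $f$ of $(\xi_v)_{|v|\leq\ell}$;

(c) some output $\xi'$ of the new code satisfies
\[
P(\xi'\neq\xi^\eta)<\varepsilon\quad\text{and}\quad\dist(A,\sigma(\xi'_v:v\leq0))<\varepsilon.
\]
\end{proposition}

\textbf{Proof of Proposition \ref{refine}}.

\medskip

Fix $0<\delta<1/4$ and put $k=\ell+r$. Take $n$ large, write $L=L_n$ and $\theta=\theta_n$, and let $\Theta$ be the set of values of $\theta$. We require $L>\max(M,r_n)$ and $2k\leq\delta L$. Set
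\[
J=[0,L-2k)^d,\qquad J_0=[0,\delta L)^d,\qquad J_1=\{u\in J:u\geq2\delta L\one\}.
\]

\emph{Step 1: patterns.} By (G3), for large $n$ and every $u\in B_L$ there is a $C$-valued function $\psi_u(s,W)$, $s\in\Theta$, which involves only the $W_v$ with $|v-u|\leq r_n$ and $v\leq u-M\one$, and satisfies $P(\eta_u\neq\psi_u(\theta,W))\leq\delta$. There is also an event $A^u\in\sigma(\theta,W_v:v\leq u)$ with $P(T^{-u}A\triangle A^u)\leq\delta$.

We record $\theta$ in the corner $J_0$ by Shannon's random coding argument. For $s\in\Theta$ choose a word $\kappa(s)\in\{c_0,c_1\}^{J_0}$. Let $\Xi$ be the event that, for some $s\neq\theta$, the words $\kappa(s)$ and $\kappa(\theta)$ agree at all $v\in J_0$ with $T^v\omega\in R$. By the ergodic theorem there are at least $P(R)|J_0|/2$ such sites, with probability tending to $1$. If the words are chosen independently and uniformly, the average of $P(\Xi)$ is thus at most
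\[
o(1)+|\Theta|\,2^{-P(R)(\delta L)^d/2},
\]
which tends to $0$ because $|\Theta|=\exp(o(L^d))$. We fix $n$ and $\kappa$ with $P(\Xi)\leq\delta$.

For $u\in J$ and $s\in\Theta$ define
\[
\chi_u(s,W)=\kappa(s)_u\ \text{ if }u\in J_0,\qquad\chi_u(s,W)=\psi_u(s,W)\ \text{ otherwise}.
\]
For the two new symbols set $\chi_u(s_j,W)=c_j$, $j=0,1$.

\emph{Step 2: the new code.} The variable
\[
\Delta=I(\Xi)+L^{-d}\sum_{u\in B_L}\big(I(\eta_u\neq\psi_u(\theta,W))+I(T^{-u}A\triangle A^u)\big)
\]
has mean at most $3\delta$. Lemma \ref{tower} gives an event $D$, determined by finitely many $W_v$ with $v\leq-L\one$, such that the sets $T^uD$, $u\in B_L$, are disjoint and
\begin{equation}
P(D)\geq(1-\delta)L^{-d},\qquad E(\Delta I(D))\leq4\delta L^{-d}.\label{base}
\end{equation}
Apply Lemma \ref{perm} to $\theta$ and $D$, with $\delta L^{-d}$ in place of $\delta$. We obtain $M'$, $V$, $C'$, $w_0$, $w_1$, $\pi'$ and $\eta'$.

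The controls of the new code are the $C'$-valued $\cG_{-M'\one}$-measurable variables $\zeta$. For such a $\zeta$ put $s^\zeta=\pi'(\zeta(W_V))$ on $D$, and define
\[
\hat\zeta=\chi_u(s^\zeta,W)\circ T^{-u}\ \text{ on }T^uD,\ u\in J;\qquad\hat\zeta=c_0\ \text{ elsewhere}.
\]
In words, call $x$ a \emph{base site} if $T^x\omega\in D$. The field $(\hat\zeta_v)$ displays a pattern on the cube $x+J$ of each base site, and equals $c_0$ outside these cubes.

Both $D$ and $s^\zeta$ are $\cG_{-L\one}$-measurable, and $L>M$. Hence $\hat\zeta$ is $\cG_{-M\one}$-measurable, so it is a control of the old code. We define the new output of $\zeta$ to be $\xi^{\hat\zeta}$. It is a fixed function of finitely many $W_v$, $\zeta_v$, $\pi_v$ and $\pi'_v$. This gives (a) and (C1).

To check (C2), let $c_0'$ be the identity, let $c_1'$ be the transposition of $w_0$ and $w_1$, and let $R'=R\cap\{W_V=w_0\}$. Since $V$ is disjoint from $[-r,r]^d$, we have $P(R')>0$. On $R'\cap\{\zeta=c_j'\}$ we have $s^\zeta=s_j$, so $\hat\zeta=c_j$. The old function $\Psi$ therefore recovers $j$ from the output.

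\emph{Step 3: proof of (b).} Put $F=[-k,k]^d$. The block $(\xi^{\hat\zeta}_v)_{|v|\leq\ell}$ is a function of $(W_F,\hat\zeta_F)$ and of a finite-valued $\Pi$-measurable variable. As $\Pi\subset\cG_{H_N}$, it is enough to show that $E(\varphi(W_F,\hat\zeta_F)|\cG_{H_N})$ is $\Pi$-measurable for every function $\varphi$, with $N$ independent of $\varphi$ and $\zeta$.

Distinct base sites are at distance at least $L$, so their cubes are at distance greater than $2k$. Thus $F$ meets at most one of these cubes, and
\begin{equation}
\varphi(W_F,\hat\zeta_F)=\varphi(W_F,c_0)+\sum_{x:\,(x+J)\cap F\neq\emptyset}g^x\circ T^x.\label{split}
\end{equation}
Here $g^x\circ T^x$ vanishes unless $x$ is a base site, and in that case it is the change in $\varphi$ produced by the pattern on $x+J$. Since $\zeta$ preserves $D$, the variable $g^x$ is a function of $\pi'$, $\zeta(W_V)$ and $W_U$, where $U$ consists of $F-x$ and the sites used by the $\chi_u$. Every $v\in U$ satisfies $v\geq-\max(2k,r_n)\one$. So $U$ is disjoint from $Q_{-L\one}$, and in particular from $V$.

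Choose $N>k$ so large that, for each $x$ in (\ref{split}), the lower set
\[
\Lambda=Q_{-M'\one}\cup(H_N-x)
\]
is disjoint from $U\cup V$. Given $\cG_\Lambda$, the variables $\pi'$ and $\zeta$ are fixed, while $W_V$ and $W_U$ are independent with their usual laws. Moreover, $\zeta(W_V)$ has the law of $W_V$, whatever the value of $\zeta$. Hence $E(g^x|\cG_\Lambda)$ is a function of $\pi'$ alone. Since $H_N\subset\Lambda+x$, the variable $E(g^x\circ T^x|\cG_{H_N})$ is $\Pi$-measurable. The first term of (\ref{split}) is independent of $\cG_{H_N}$, and (b) follows.

\emph{Step 4: proof of (c).} Let $\xi'$ be the output of $\eta'$. For $u\in J_1$, let $D_u$ be the part of $D$ on which $s^{\eta'}=\theta$, $\eta_u=\psi_u(\theta,W)$, and neither $\Xi$ nor $T^{-u}A\triangle A^u$ occurs. By (\ref{base}) and the choice of $\eta'$,
\[
\sum_{u\in J_1}P(D\setminus D_u)\leq L^dP(D\cap\{s^{\eta'}\neq\theta\})+L^dE(\Delta I(D))\leq5\delta.
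\]
Since $|J_1|\geq(1-4\delta)^dL^d$, the event $\Omega^*=\bigcup_{u\in J_1}T^uD_u$ has probability at least $1-(4d+6)\delta$. On $\Omega^*$ we have $\widehat{\eta'}=\eta$. Consequently,
\[
P(\xi'\neq\xi^\eta)\leq(2r+1)^d(4d+6)\delta.
\]

Fix $u\in J_1$, and note that $J_0+[-r,r]^d\subset Q_u$. The variables $(\xi'_v)_{v\leq u}$ determine $(W_v)_{v\leq u}$. They therefore determine $D$ and the set of $v\in J_0$ with $T^v\omega\in R$. On $D_u$, by (C2), they give the letters of $\kappa(\theta)$ at these sites. As $\Xi$ does not occur, they give $\theta$, and then $I(A^u)$. Thus some event $\tilde A^u\in\sigma(\xi'_v:v\leq u)$ agrees with $T^{-u}A$ on $D_u$. The event
\[
\bigcup_{u\in J_1}T^u(D\cap\tilde A^u)
\]
belongs to $\sigma(\xi'_v:v\leq0)$ and agrees with $A$ on $\Omega^*$. Taking $\delta$ small enough proves (c). $\square$

\bigskip

\textbf{End of proof of Theorem \ref{main}}

\medskip

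Let $(A_n)$ be a sequence dense in $\cG_0$ in which every term occurs infinitely often. Start from the simplest code and any of its outputs. At step $n$ apply Proposition \ref{refine} to the current code and output, with $\ell=n$, $A=A_n$ and $\varepsilon=\varepsilon_n$. We obtain an integer $N(n)$, a new output $\xi^n$, and a finite set $F_n\subset Q_0$ such that $\dist(A_n,\sigma(\xi^n_v:v\in F_n))<\varepsilon_n$. We choose $\varepsilon_n\leq2^{-n}/(1+\max_{j<n}|F_j|)$.

Write $\xi^n=(1+KY^n)W$ as in (C1). By (G1),
\[
P(\xi^n\neq\xi^{n+1})=P(Y^n\neq Y^{n+1})\,P(W\neq0).
\]
So $Y^n$ converges a.s. to a $\cG_{-\one}$-measurable $Y$, and $\xi^n$ converges to $\xi=(1+KY)W$. Furthermore,
\[
\dist(A_n,\cF_0)\leq\varepsilon_n+|F_n|\sum_{j>n}\varepsilon_j\leq2^{1-n}.
\]
Hence $\cF_0=\cG_0$. For a lower set $\Lambda$ and $u\in\Lambda$, (G1) gives $\cG_\Lambda=\cF_u\vee\sigma(W_v:v\in\Lambda)\subset\cF_\Lambda$. The reverse inclusion is clear, so $\cF_\Lambda=\cG_\Lambda$. This proves (ii), the equality $\cF_{\Z^d}=\cK$, and the inclusion $\Pi\subset\cF_\Lambda$.

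By (G1), $\cK$ is generated by the independent sigma fields $\cF_{\Lambda\cap\Lambda'}$ and $\sigma(W_v)$, $v\notin\Lambda\cap\Lambda'$. Conditioning on $\cF_\Lambda$ integrates out the $W_v$ with $v\notin\Lambda$, and similarly for $\Lambda'$. Thus (i) follows from Fubini's theorem.

Finally, by part (a) of Proposition \ref{refine}, every $\xi^n$ with $n\geq\ell$ is an output of the code built at step $\ell$. It therefore satisfies part (b) with $N=N(\ell)$. Letting $n\rightarrow\infty$ we obtain (\ref{exact}). $\square$

\section{Quenched functional CLT\label{functional}}

When one of the transformations $T^{e_i}$ is ergodic, Theorem \ref{QIP} follows from Corollary \ref{decomp} below and the results of Peligrad and Voln\'{y} (2020). To avoid this assumption we use cumulants. The separation of points into clusters is a classical device; see Bj\"{o}rklund and Gorodnik (2020). Here (\ref{exact}) makes the cumulants vanish exactly.

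Let $f$ be a function of $(\xi_u)_{|u|\leq\ell}$ and $X=f-E(f|\Pi)$. Then $X$ is bounded and $X_v$ is $\cF_{v+\ell\one}$-measurable. By (\ref{exact}) and stationarity, for every site $u$ and integer $\rho\geq0$,
\begin{equation}
\mathcal{L}\big((X_v)_{|v-u|\leq\rho}\,\big|\,\cF_{u+H_{N(\rho+\ell)}}\big)=\mathcal{L}\big((X_v)_{|v-u|\leq\rho}\,\big|\,\Pi\big),\label{law}
\end{equation}
where $\mathcal{L}$ denotes the conditional law.

\begin{lemma}\label{cum}
For every $k\geq2$ there is a constant $d_k$ such that, for almost all $\omega$, the joint cumulant of $X_{u^1},\dots,X_{u^k}$ under $P^\omega$ vanishes whenever $u^1,\dots,u^k\geq0$ and $\max_{i,j}|u^i-u^j|>d_k$.
\end{lemma}

\textbf{Proof of Lemma \ref{cum}}.

\medskip

Put $\rho_0=0$, $\rho_{i+1}=\rho_i+d\,(N(\rho_i+\ell)+\ell)$ and $d_k=2d\rho_k$. Among the points $u^j$, let $u$ be one with the largest sum of coordinates. One of the $k+1$ annuli $\{v:\rho_i<|v-u|\leq\rho_{i+1}\}$, $0\leq i\leq k$, contains none of the points $0,u^1,\dots,u^k$. Call these points inner or outer according to their position relative to this annulus.

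If $0$ were inner, each $u^j$ would have coordinate sum at most $d\rho_k$. If all the $u^j$ were inner, their mutual distances would be at most $2\rho_k$. Both cases are excluded by the hypothesis, so $0$ and at least one $u^j$ are outer.

For an outer point $v$, the coordinates of $v-u$ have a nonpositive sum. One of them is therefore at most $-|v-u|/d\leq-N(\rho_i+\ell)-\ell$. It follows that $\cF_0$ and the outer variables $X_{u^j}$ are measurable with respect to $\cF_{u+H_{N(\rho_i+\ell)}}$. Since $\Pi\subset\cF_0$, relation (\ref{law}) shows that the inner and the outer variables are conditionally independent given $\cF_0$. Both groups are nonempty, so the cumulant vanishes. There are only countably many choices of the points. $\square$

\bigskip

\textbf{Proof of Theorem \ref{QIP}}

\medskip

We use (\ref{law}) three times. First, $E^\omega X_u=0$ for all $u\geq0$ outside a fixed finite set. Second, if $|u-v|\geq N(\ell)+\ell$, then $E(X_uX_v)=0$, and $E^\omega(X_uX_v)=0$ when also $u,v\geq0$. Third, for each fixed $w$,
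\[
E^\omega(X_uX_{u+w})=E(XX_w|\Pi)(T^u\omega)
\]
for all but finitely many $u\geq0$.

Denote the normalized sum in the theorem by $S_n(t)$. Apply Theorem \ref{classical}(c) to the finitely many bounded functions $E(XX_w|\Pi)$, $|w|<N(\ell)+\ell$. For almost all $\omega$ and all $s,t\in[0,1]^d$, as $\min_in_i\rightarrow\infty$,
\[
E^\omega S_n(t)\rightarrow0,\qquad E^\omega(S_n(s)S_n(t))\rightarrow\sigma^2\prod_i\min(s_i,t_i).
\]
Indeed, translating a box by $w$ changes only $o(n_1\cdots n_d)$ of its sites.

By Lemma \ref{cum} and the boundedness of $X$, for every finite set $F$ of sites $u\geq0$ and all $|c_u|\leq1$, the $k$-th cumulant of $\sum_{u\in F}c_uX_u$ under $P^\omega$ is at most $C_k|F|$ in absolute value. So, for $k\geq3$, the $k$-th cumulant of a fixed linear combination of the $S_n(t)$ is $O((n_1\cdots n_d)^{1-k/2})$. The finite-dimensional distributions converge by the method of moments.

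The same bounds, together with the bound on the mean, give
\[
E^\omega\Big(\sum_{u\in F}X_u\Big)^4\leq C|F|^2
\]
for every box $F$ of sites $u\geq0$. By the Cauchy--Schwarz inequality, the increments of $S_n$ over neighboring blocks with corners on the grid satisfy the moment condition of Bickel and Wichura (1971), with $\gamma=4$ and $\beta=2$. Their Theorem 3 and the remark following it give tightness. $\square$

\section{Coboundary decomposition and actions of arbitrary entropy\label{cob}}

For a commuting filtration, let $E^i_k$ be the conditional expectation with respect to $\bigvee_{u:\,u_i\leq k}\cF_u$. The projection operators are
\[
\cP_u=\prod_{i=1}^d(E^i_{u_i}-E^i_{u_i-1}).
\]
Their ranges in $L_2$ are mutually orthogonal, and $(\cP_uf)\circ T^{-u}$ is an orthomartingale difference. Write $\hat T_ig=g\circ T^{e_i}$, and let $I$ now denote the identity operator.

\begin{corollary}\label{decomp}
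In the setting of Theorem \ref{main}, for every function $f$ of $(\xi_u)_{|u|\leq\ell}$,
\begin{equation}
f-E(f|\Pi)=\sum_{u\in(-N(\ell),\ell]^d}\cP_uf.\label{finite}
\end{equation}
If moreover $f$ is $\cF_0$-measurable, then
\[
f-E(f|\Pi)=\sum_{J\subset\{1,\dots,d\}}\ \prod_{i\in J}(I-\hat T_i)\,m_J,
\]
where each $m_J$ is bounded, $\cF_0$-measurable, and satisfies $E^i_{-1}m_J=0$ for $i\notin J$.
\end{corollary}

\textbf{Proof of Corollary \ref{decomp}}.

\medskip

For $X=f-E(f|\Pi)$ we have $E^i_\ell X=X$ and $E^i_{-N(\ell)}X=0$. Hence $X=\prod_i(E^i_\ell-E^i_{-N(\ell)})X$, and (\ref{finite}) follows by telescoping. If $f$ is $\cF_0$-measurable, only the terms with $u\leq0$ remain. Each of them has the form $\prod_i\hat T_i^{u_i}m$, with $m$ a bounded orthomartingale difference. Expand this product using
\[
\hat T_i^{-k}=I+(I-\hat T_i)(\hat T_i^{-1}+\dots+\hat T_i^{-k}).\quad\square
\]

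We can now state the multiparameter form of Theorem A, with no restriction on the entropy.

\begin{corollary}\label{RS}
Every ergodic $\Z^d$ action on a standard probability space has a commuting filtration $\cF_u=T^{-u}\cF_0$ such that
\[
\bigvee_u\cF_u=\cK\qquad\text{and}\qquad\bigcap_k\bigvee_{u:\,u_i\leq k}\cF_u=\Pi,\quad1\leq i\leq d.
\]
Consequently, every $f\in L_2$ has the orthogonal expansion $f=E(f|\Pi)+\sum_{u\in\Z^d}\cP_uf$.
\end{corollary}

\textbf{Proof of Corollary \ref{RS}}.

\medskip

If $h(\cK)=0$, take $\cF_u=\cK$. If $0<h(\cK)<\infty$, use Theorem \ref{main}. Local functions are dense in $L_2$, so (\ref{exact}) gives $E^i_kf\rightarrow E(f|\Pi)$ as $k\rightarrow-\infty$, for every $f\in L_2$.

If $h(\cK)=\infty$, Theorem \ref{WP} splits $\cK$ into an i.i.d. field $(\beta_u)$ and an independent factor of entropy $1$ with the same Pinsker sigma field. Let $(\cF'_u)$ be the filtration already found for this factor, and put $\cF_u=\cF'_u\vee\sigma(\beta_v:v\leq u)$. It suffices to check (\ref{com}) and the limit of $E^i_k$ on products of a function of $\beta$ and a function of the factor. On these, both follow from independence and Kolmogorov's zero-one law. The expansion follows by telescoping. $\square$

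\bigskip

Exact independence also characterizes completely positive entropy.

\begin{corollary}\label{CPE}
An ergodic action with $0<h(\cK)<\infty$ has completely positive entropy if and only if it is generated by a finite-valued field $(\xi_u)$ in which every finite block is independent of $(\xi_u)_{u\in H_N}$ for some $N$.
\end{corollary}

\textbf{Proof of Corollary \ref{CPE}}.

\medskip

Necessity is contained in Theorem \ref{main}. Conversely, let $A\in\Pi$ and let $A'$ be a local event with $P(A\triangle A')<\delta<1/2$. In a finite set of sites, a site with the largest coordinate sum exceeds each of the others in some coordinate. Hence, for large $m$, the events $T^{-mu}A'$, $u\in\Z^d$, are independent. Under the action $(T^{mu})$, the partition generated by $A'$ therefore has entropy equal to its Shannon entropy, while the partition generated by $A$ has entropy zero. These two entropies differ by at most $-\delta\log\delta-(1-\delta)\log(1-\delta)$. Letting $\delta\rightarrow0$, we get $P(A)\in\{0,1\}$. $\square$

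\section{Examples\label{examples}}

The first example shows that, under completely positive entropy, a failure of the CLT can be repaired by an arbitrarily sparse change of the field.

\begin{example}\label{lusin}
Let $(\zeta_u)$ be a nonconstant, finite-valued stationary field with completely positive entropy, and let $\varepsilon>0$. There is a stationary field $(\zeta'_u)$, a factor of $(\zeta_u)$ with the same alphabet, such that $P(\zeta'_0\neq\zeta_0)<\varepsilon$ and the following holds. Every centered function of finitely many $\zeta'_u$ satisfies the functional CLT, conditionally on almost every value of $(\zeta'_u)_{u\leq0}$.
\end{example}

\textbf{Proof of Example \ref{lusin}}.

\medskip

Apply Theorem \ref{main} to the action generated by $(\zeta_u)$. Since $(\xi_u)$ generates, there is a function $\zeta'$ of some block $(\xi_u)_{|u|\leq\ell}$ with $P(\zeta'\neq\zeta)<\varepsilon$. Functions of finitely many $\zeta'_u$ are local. By a translation, Theorem \ref{QIP} holds conditionally on $\cF_{\ell\one}$. By conditional dominated convergence it then holds conditionally on the smaller sigma field $\sigma(\zeta'_u:u\leq0)$. $\square$

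\begin{example}\label{nonB}
Consider the $T,T^{-1}$ transformation of Kalikow (1982), for $d=1$, or the Markov random field of Hoffman (1999), for $d=2$. Both have finite, completely positive entropy and are not Bernoulli. By Theorem \ref{main}, each is isomorphic to a field $\xi_u=(1+KY_u)W_u$ with i.i.d. innovations and a two-valued predictable volatility. The natural filtration of this field is commuting and has trivial remote past. Yet the field is not a factor of any i.i.d. field.
\end{example}

The last assertion holds because factors of Bernoulli actions are Bernoulli (Ornstein and Weiss, 1987). The example also shows that the gap between a block and the past in (\ref{exact}) cannot in general be bounded. For $d=1$ and trivial $\Pi$, the relation $\liminf N(\ell)/\ell\leq1$ would make $(\xi_u)$ very weak Bernoulli, and hence Bernoulli (Ornstein, 1974).

\section{Auxiliary results\label{aux}}

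An ergodic $\Z^d$ action of positive entropy is free. The next statement combines three known results: the weak Pinsker theorem for free ergodic actions of amenable groups (Austin, 2018), the isomorphism theorem for Bernoulli actions (Ornstein, 1974; Ornstein and Weiss, 1987), and the fact that the Pinsker factor of a product is the product of the Pinsker factors (Glasner et al., 2000). The exact value $t$ is obtained by splitting the Bernoulli factor into two.

\begin{theorem}\label{WP}
Let $\cX$ be a factor of an ergodic $\Z^d$ action and let $0<t<h(\cX)$. Then $\cX$ is generated by an i.i.d. field together with an independent factor $\cX'$ of entropy $t$, and $\cX'$ contains the Pinsker sigma field of $\cX$. If $h(\cX)<\infty$, the i.i.d. field may be given any prescribed law of entropy $h(\cX)-t$ on a finite set.
\end{theorem}

We also use the following classical facts. For (a) see Kechris and Miller (2004), for (b) Kieffer (1975), for (c) Krengel (1985), Ch. 6, and for (d) Katznelson and Weiss (1972).

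\begin{theorem}\label{classical}
Consider an ergodic $\Z^d$ action.

(a) If $P(A)=P(A')$, there is a measurable $\tau:A\rightarrow\Z^d$ such that $\omega\mapsto T^{\tau(\omega)}\omega$ is a bijection from $A$ onto $A'$, up to null sets.

(b) If $\gamma$ is finite-valued and the field $(\gamma_u)$ has entropy less than $t$, then, with probability tending to $1$, $(\gamma_u)_{u\in B_L}$ lies in a fixed set of at most $\exp(tL^d)$ configurations.

(c) For bounded $g$, the averages of $g_u$ over the boxes $\prod_i[0,n_i)$ converge a.s. to $Eg$ as $\min_in_i\rightarrow\infty$.

(d) If the action is free, then for all $L$ and $\delta>0$ there is an event $D$ such that the sets $T^uD$, $u\in B_L$, are disjoint and $P(D)>(1-\delta)L^{-d}$.
\end{theorem}

The last lemma is a variant of Lemma 3 in Peligrad and Voln\'{y} (2020).

\begin{lemma}\label{tower}
Let the action be ergodic, let $(W_u)$ be a nondegenerate i.i.d. field, and let $\Delta\geq0$ be a bounded random variable. For all $L$ and $\delta>0$ there is an event $D$, determined by finitely many $W_v$ with $v\leq-L\one$, such that the sets $T^uD$, $u\in B_L$, are disjoint and
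\[
P(D)\geq(1-\delta)L^{-d},\qquad E(\Delta I(D))\leq(E\Delta+\delta)L^{-d}.
\]
\end{lemma}

\textbf{Proof of Lemma \ref{tower}}.

\medskip

Apply Theorem \ref{classical}(d) in the factor generated by $(W_u)$. Approximate the resulting event by an event $D'$ determined by finitely many $W_v$, and put
\[
D''=D'\setminus\bigcup_{0<|w|<L}T^wD'.
\]
The sets $T^uD''$, $u\in B_L$, are disjoint. If the approximation is good enough, then $(1-\delta)L^{-d}\leq P(D'')\leq L^{-d}$. By the mean ergodic theorem, the average of $E(\Delta I(T^{-v}D''))$ over $v$ in a large cube is close to $P(D'')E\Delta$, uniformly in the position of the cube. Place the cube far inside the negative quadrant, and take $D=T^{-v}D''$ for a suitable $v$ in it. $\square$

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Austin, T. (2018). Measure concentration and the weak Pinsker property. \emph{Publ. Math. IH\'{E}S} 128, 1--119.

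Benzoni, S. (2025). Introduction to weak Pinsker filtrations. arXiv:2504.00681.

Bickel, P.J. and Wichura, M.J. (1971). Convergence criteria for multiparameter stochastic processes and some applications. \emph{Ann. Math. Statist.} 42, 1656--1670.

Bj\"{o}rklund, M. (2026). Completely positive entropy and Fourier central limit theorems for stationary random measures. arXiv:2608.22342.

Bj\"{o}rklund, M. and Gorodnik, A. (2020). Central limit theorems for group actions which are exponentially mixing of all orders. \emph{J. Anal. Math.} 141, 457--482.

Burton, R. and Denker, M. (1987). On the central limit theorem for dynamical systems. \emph{Trans. Amer. Math. Soc.} 302, 715--726.

Conze, J.-P. (1972). Entropie d'un groupe ab\'{e}lien de transformations. \emph{Z. Wahrsch. Verw. Gebiete} 25, 11--30.

Cuny, C., Dedecker, J. and Merlev\`{e}de, F. (2025). On the weak invariance principle for random fields with commuting filtrations under $L^1$-projective criteria. arXiv:2503.20380.

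Cuny, C., Dedecker, J. and Voln\'{y}, D. (2015). A functional CLT for fields of commuting transformations via martingale approximation. \emph{Zap. Nauchn. Sem. POMI} 441, 239--262.

Giraudo, D., Lesigne, E. and Voln\'{y}, D. (2024). What can be the limit in the CLT for a field of martingale differences? arXiv:2405.14447.

Glasner, E., Thouvenot, J.-P. and Weiss, B. (2000). Entropy theory without a past. \emph{Ergodic Theory Dynam. Systems} 20, 1355--1370.

Gordin, M.I. (1969). The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188, 739--741.

Gordin, M.I. (2009). Martingale-coboundary representation for a class of random fields. \emph{J. Math. Sci.} 163, 363--374.

Hoffman, C. (1999). A Markov random field which is K but not Bernoulli. \emph{Israel J. Math.} 112, 249--269.

Kalikow, S. (1982). $T,T^{-1}$ transformation is not loosely Bernoulli. \emph{Ann. of Math.} 115, 393--409.

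Kami\'{n}ski, B. (1981). The theory of invariant partitions for $\Z^d$-actions. \emph{Bull. Acad. Polon. Sci. S\'{e}r. Sci. Math.} 29, 349--362.

Katznelson, Y. and Weiss, B. (1972). Commuting measure-preserving transformations. \emph{Israel J. Math.} 12, 161--173.

Kechris, A.S. and Miller, B.D. (2004). \emph{Topics in Orbit Equivalence}. Lecture Notes in Math. 1852, Springer.

Kieffer, J.C. (1975). A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space. \emph{Ann. Probab.} 3, 1031--1037.

Krengel, U. (1985). \emph{Ergodic Theorems}. De Gruyter.

Ornstein, D.S. (1974). \emph{Ergodic Theory, Randomness, and Dynamical Systems}. Yale University Press.

Ornstein, D.S. and Weiss, B. (1987). Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Anal. Math.} 48, 1--141.

Peligrad, M. and Voln\'{y}, D. (2020). Quenched invariance principles for orthomartingale-like sequences. \emph{J. Theoret. Probab.} 33, 2238--2265.

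Petersen, K. and Thouvenot, J.-P. (2004). Tail fields generated by symbol counts in measure-preserving systems. \emph{Colloq. Math.} 101, 9--23.

Rokhlin, V.A. and Sinai, Ya.G. (1961). The structure and properties of invariant measurable partitions. \emph{Dokl. Akad. Nauk SSSR} 141, 1038--1041.

Thouvenot, J.-P. (1975). Quelques propri\'{e}t\'{e}s des syst\`{e}mes dynamiques qui se d\'{e}composent en un produit de deux syst\`{e}mes dont l'un est un sch\'{e}ma de Bernoulli. \emph{Israel J. Math.} 21, 177--207.

Voln\'{y}, D. (2015). A central limit theorem for fields of martingale differences. \emph{C. R. Math. Acad. Sci. Paris} 353, 1159--1163.

Voln\'{y}, D. (2026). On convergence to non normal laws for ergodic random fields. arXiv:2605.31085.

Voln\'{y}, D. and Wang, Y. (2014). An invariance principle for stationary random fields under Hannan's condition. \emph{Stochastic Process. Appl.} 124, 4012--4029.

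Wang, Y. and Woodroofe, M. (2013). A new condition for the invariance principle for stationary random fields. \emph{Statist. Sinica} 23, 1673--1696.

Zhang, N., Reding, L. and Peligrad, M. (2020). On the quenched central limit theorem for stationary random fields under projective criteria. \emph{J. Theoret. Probab.} 33, 2351--2379.

\endgroup

\end{document}
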